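\documentclass[a4paper,aps,prd,amsmath,amssymb,nofootinbib,twocolumn]{revtex4-2}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}
\title{Optimal determination of the critical point from Lee-Yang zeros in a mean-field approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-size corrections to the Lee-Yang zeros near a critical point without $Z_2$ symmetry are derived to all orders in the finite-volume mean-field approach. We show that the $L^{-3/4}$ correction recently attributed to the quintic operator is absent from the Lee-Yang-zero ratios, whose intersections converge as $1/V$ with $V=L^3$. We then construct a method that locates the critical point from $\lceil 4k/3\rceil$ zeros at $k$ volumes with an error of order $V^{-k}$. For two volumes, this improves the error from $L^{-3}$ to $L^{-6}$. The exponent $k$ is shown to be optimal when the effective potential is unknown, even if the entire partition function is available at these volumes. A corresponding extrapolation formula is obtained for the edge singularity.
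\end{abstract}

\maketitle

\section{Introduction}

The location of a critical point (CP) is a property of the infinite system, whereas numerical simulations provide data at a few finite volumes. The two are connected by finite-size scaling (FSS), most commonly through the intersection of Binder cumulants~\cite{Binder}. The accuracy of such an analysis is set by the corrections to FSS. These are especially hard to control in quantum chromodynamics (QCD), where no $Z_2$ symmetry relates the two phases and large volumes are expensive.

The Lee-Yang zeros (LYZs) of the partition function~\cite{YL} obey FSS as well~\cite{IPZ}, and they accumulate at the Lee-Yang edge singularity (LYES)~\cite{Fisher}. The first LYZ has been used as a proxy for the LYES in lattice searches for the QCD CP~\cite{Basar,Clarke,Adam}. To take the volume dependence into account, Wada, Kitazawa, and Kanaya introduced the intersection analysis of LYZ ratios (LYZRs)~\cite{WKK1,WKK2}. In its recent application to heavy-quark QCD, the corrections to FSS were sizable and their amplitude had to be fitted~\cite{WKK3}.

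A setting in which these corrections can be studied in isolation is the finite-volume mean-field approach, where the uniform mode of the order parameter is integrated over~\cite{BZ,KLRS}. Wada, Kov\'acs, Kitazawa, and Doi computed the LYZs of a quark-meson model in this approach~\cite{WKKD,KDKW}. They located the CP to about $1\%$ and observed slow convergence beyond this level. They ascribed it to a correction $L^{-3/4}$ from the $\phi^5$ operator, where $L$ is the linear size. This would imply an error $L^{-9/4}$ in the intersection temperature.

In this paper, we determine how accurately the CP can be located in this framework. We first show that the $L^{-3/4}$ term vanishes, so that the true error of the intersection is of order $L^{-3}=1/V$. We then go beyond the intersection analysis by using the real parts of the LYZs together with their imaginary parts. From $N\ge2$ zeros at $k$ volumes of order $V$, we obtain both coordinates of the CP with the error
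\begin{align}
O\big(V^{-\min(k,\nu_N)}\big),\qquad
\nu_N=\frac12\Big\lfloor\frac{3N}{2}\Big\rfloor .
\label{eq:main}
\end{align}
For $N\ge4k/3$ this is $O(V^{-k})$. We also prove that no method based on $k$ volumes has a better worst-case exponent. All results are analytic, and no numerical test is reported.

Several ingredients are known. The redundancy of operators under field redefinitions is due to Wegner~\cite{Wegner}. Pradeep and Stephanov showed that, in infinite volume, the $\phi^5$ term modifies the mixing of scaling fields~\cite{PS}. The second-order effect of odd perturbations on extremized moment ratios is familiar from asymmetric fluids~\cite{KF}. Fitting the mixing at each size before extrapolating follows the spirit of Bruce and Wilding~\cite{BW}, and accelerated estimators have been constructed for quantum CPs~\cite{RCD}. To our knowledge, Eq.~\eqref{eq:main} and the matching lower bound are new.

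In Sec.~\ref{sec:frame} we reduce the partition function to a Pearcey integral. Section~\ref{sec:inter} applies this form to the intersection analysis. The improved method and its optimality are presented in Sec.~\ref{sec:CP}, and the LYES is treated in Sec.~\ref{sec:ES}. We conclude in Sec.~\ref{sec:concl}. Three appendices complete the proofs.

\section{Description of finite-size corrections}
\label{sec:frame}

\subsection{Finite-volume mean-field approach}

Let $p=(T,\mu)$ denote the temperature and the chemical potential. We consider
\begin{align}
\cZ(p,V)=\int d\phi\,\rho(\phi,p)\,e^{-VS(\phi,p)},
\label{eq:Z}
\end{align}
where $S=\mathcal U/T$ is given by the effective potential. Both $S$ and $\rho>0$ are independent of $V$. The model of Refs.~\cite{KLRS,WKKD} has $\rho=1$. At real $p$, any $\rho$ can be removed by taking $\int\rho\,d\phi$ as the field, but it is convenient to retain it.

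We place the critical value of the field at $\phi=0$, denote field derivatives by primes, and make three assumptions.
\begin{itemize}
\item[(A1)] $S$ and $\rho$ are real analytic near $(0,p_\CP)$. At this point $S'=S''=S'''=0$ and $S''''>0$.
\item[(A2)] At the same point, $\partial_\mu S'$ and the Jacobian $\partial(S',S'')/\partial(T,\mu)$ are nonzero.
\item[(A3)] For each small $w>0$, the contribution of $|\phi|>w$ to Eq.~\eqref{eq:Z} is analytic in a complex neighborhood of $p_\CP$. There it is $O(e^{-V[\re S(0,p)+c]})$ for some $c>0$.
\end{itemize}
The first two describe a generic CP with an invertible linear mapping to the Ising variables. They are also the premises of the scaling analysis in Ref.~\cite{WKKD}. The third says that the critical minimum dominates the integral. It holds in the quark-meson model when this minimum is the only global one, because the classical potential grows as $\phi^4$ while the thermal part is analytic in $p$ and bounded uniformly in $\phi$.

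Throughout the paper we write $\epsilon=1/V$ and $\delta=V^{-1/4}=L^{-3/4}$.

\subsection{Pearcey form of the partition function}

The scaling function of the Landau potential is the Pearcey integral
\begin{align}
P(s,h)=\int_{-\infty}^{\infty}dx\,e^{-x^4/4-sx^2/2+hx}.
\end{align}
In Appendix~\ref{app:form} we prove that, for any integer $K\ge1$,
\begin{align}
\cZ=\delta\,e^{-Vg}\Big[P\big(V^{1/2}\tau,V^{3/4}\eta\big)+O(V^{-K})\Big].
\label{eq:form}
\end{align}
Here $\tau=\sum_{j=0}^K\epsilon^j\tau_j(p)$, and similarly for $\eta$ and $g$. The coefficients are real analytic and independent of $K$. The remainder is uniform for complex $p$ near $p_\CP$ as long as the arguments of $P$ stay bounded. By Cauchy's formula, it keeps its size under differentiation with respect to these arguments.

Thus every irrelevant operator is absorbed into the two scaling fields, and these depend on the volume only through integer powers of $1/V$. In what follows, $K$ is taken larger than any order under discussion.

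The functions $\tau_0$ and $\eta_0$ vanish at $p_\CP$ and have a nonzero Jacobian there. Reversing the sign of $\phi$ if necessary, we have $\alpha\equiv\partial_\mu\eta_0(p_\CP)>0$. The equations $\tau=\eta=0$ therefore define a point
\begin{align}
p_V=(T_V,\mu_V)=p_\CP+\frac{p_1}{V}+\frac{p_2}{V^2}+\cdots ,
\label{eq:pV}
\end{align}
which we call the finite-volume CP.

Let $\mu=\mu_*(T,\epsilon)$ solve $\eta=0$, and let $\theta(T,\epsilon)$ be the value of $\tau$ on this line. We introduce the scaled coordinates
\begin{align}
u=V^{1/2}\theta(T,\epsilon),\qquad z=V^{3/4}(\mu-\mu_*).
\end{align}
Since $\theta_T\equiv\partial_T\theta(T_\CP,0)\ne0$, the variable $u$ can replace $T$. Expanding in $\mu-\mu_*$, the arguments of $P$ become
\begin{align}
h=\sum_{j\ge1}\delta^{3j-3}a_jz^j,\qquad
s=u+\sum_{j\ge1}\delta^{3j-2}b_jz^j .
\label{eq:hs}
\end{align}
The coefficients $a_j$ and $b_j$ are real-analytic functions of $\theta=\delta^2u$ and $\epsilon=\delta^4$, and $a_1=\alpha$ at the CP. Two nonuniversal constants will appear below,
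\begin{align}
\gamma=\frac{b_1}{a_1}\bigg|_{\theta=\epsilon=0},\qquad
\sigma=\partial_\epsilon\theta(T_\CP,0).
\label{eq:gs}
\end{align}
They measure the mixing of the scaling fields and the $1/V$ shift of the temperature.

\subsection{Lee-Yang zeros}

By a theorem of P\'olya~\cite{Polya}, $P(0,h)$ has infinitely many zeros, all on the imaginary axis. We write them as $h=\pm iX_n$ with $0<X_1<X_2<\cdots$. They are simple (Appendix~\ref{app:zeros}), and hence continue to real-analytic functions
\begin{align}
X_n(s)=X_n+Y_ns+\cdots
\end{align}
for small $s$. The numbers $X_n$ and $Y_n$ do not depend on the model.

The following property, proved in Appendix~\ref{app:zeros}, is the key to our method.
\begin{itemize}
\item[(P)] Let $q_1$ and $q_2$ be real polynomials of degree less than $N$. If $q_1(iX_n)=iY_n\,q_2(iX_n)$ for $N$ distinct values of $n$, then $q_1=q_2=0$.
\end{itemize}
Taking $N=2$ shows that the numbers $v_n\equiv Y_n/X_n$ are pairwise distinct, and so are the products $X_nY_n$.

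For small $u$ and $\delta$, the equation $h=iX_n(s)$ with Eq.~\eqref{eq:hs} has a unique analytic solution $z_n(u,\delta)$ near $iX_n/\alpha$. By Eq.~\eqref{eq:form} and Rouch\'e's theorem, the $n$th LYZ in the upper half of the scaling window is
\begin{align}
\mu_n(T,V)=\mu_*+\delta^3\big[z_n(u,\delta)+O(V^{-K})\big].
\label{eq:mun}
\end{align}

Although $\delta$ is physically positive, Eq.~\eqref{eq:hs} is analytic at $\delta=0$. The replacement $(z,\delta)\to(-z,-\delta)$ leaves $s$ unchanged and reverses $h$. Combining it with complex conjugation, and using the uniqueness of the solution, we find for real $u$ and $\delta$
\begin{align}
z_n(u,-\delta)=-\overline{z_n(u,\delta)} .
\label{eq:parity}
\end{align}
Hence $\im z_n$ is even in $\delta$ and $\re z_n$ is odd, to all orders.

\section{Intersection analysis}
\label{sec:inter}

At fixed $V^{1/2}(T-T_\CP)$, the variable $u$ is analytic in $\delta^2$, with
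\begin{align}
u=\theta_TV^{1/2}(T-T_\CP)+\sigma V^{-1/2}+\cdots .
\label{eq:u}
\end{align}
Equation~\eqref{eq:parity} then shows that the scaled zero $V^{3/4}\im\mu_n$ and the LYZR
\begin{align}
\cR_{nm}=\frac{\im\mu_n}{\im\mu_m}
\end{align}
have asymptotic expansions in integer powers of $L^{-3/2}$. In particular, the terms $L^{-3/4}$ and $L^{-9/4}$ in the fit function of Ref.~\cite{WKKD} have vanishing coefficients. The $\phi^5$ operator does shift the zeros at first order, but only in the real direction.

The same conclusion holds for the Binder cumulant $\min_\mu\kappa_4/\kappa_2^2+3$. Here $\kappa_j\propto\partial_\mu^j\ln\cZ$, and the minimum is the local one at the center of the window. Indeed, the $z^j$ term of $Vg$ is $\delta^{3j-4}z^j$ times a function of $\delta^2u$ and $\delta^4$. Thus $\kappa_4/\kappa_2^2$ is invariant under $(z,\delta)\to(-z,-\delta)$, and it is analytic at $\delta=0$.

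It remains to check that the minimum is nondegenerate. The moments of $e^{-x^4/4}$ satisfy $m_4=1$ and $m_6=3m_2$, with $m_2=2\Gamma(3/4)/\Gamma(1/4)\simeq0.676$. At $u=\delta=z=0$, the second $h$ derivative of $\kappa_4/\kappa_2^2$ is then $(12m_2^4-2)/m_2^3>0$. The minimum value is therefore analytic and even in $\delta$.

To find the leading amplitude, we solve $h=iX_n(u+\gamma\delta h)$ by iteration. This gives
\begin{align}
a_1\im z_n&=X_n\big[1+v_nu-\gamma^2G_n\delta^2\big]
+O(u^2,u\delta^2,\delta^4),
\label{eq:Im}\\
a_1\re z_n&=-\gamma\delta X_nY_n+O(u\delta,\delta^3),
\label{eq:Re}
\end{align}
where Eq.~\eqref{eq:parity} was used in the remainders. The universal constant is
\begin{align}
G_n=Y_n^2+\frac{X_n}{2}\partial_s^2X_n(0)
=Y_n^2+X_nY_n^3-\frac{X_n^2}{8},
\end{align}
with the last equality derived in Appendix~\ref{app:zeros}. The shift in Eq.~\eqref{eq:Re} and the $Y_n^2$ term of $G_n$ correspond to the mixing terms in Refs.~\cite{WKK1,WKK3}.

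With $r_{nm}=X_n/X_m$, we obtain
\begin{align}
\frac{\cR_{nm}(T_\CP,V)}{r_{nm}}&=1+\frac{C_{nm}}{V^{1/2}}+O(V^{-1}),\\
C_{nm}&=\sigma(v_n-v_m)-\gamma^2(G_n-G_m).
\end{align}
The LYZRs at two volumes $V_1$ and $V_2$ of fixed ratio thus intersect at
\begin{align}
T_\times=T_\CP+\frac{C_{nm}}{(v_n-v_m)\theta_T\sqrt{V_1V_2}}+O(V_1^{-3/2}).
\label{eq:cross}
\end{align}
Appendix~\ref{app:form} expresses $\gamma$ and $\sigma$ through the potential. Since $\sigma$ depends linearly on the $\phi^6$ coupling and $\gamma$ does not depend on it, $C_{nm}$ is generically nonzero. The error of the intersection is therefore of order $L^{-3}$, and generically not smaller.

This expansion is consistent with the numerical results of Ref.~\cite{WKKD}. There, $\cR_{n1}(T_\CP)/r_{n1}$ crosses unity at $L_0\simeq12$~fm and turns back near $20$~fm. A sum of $L^{-3/2}$ and $L^{-3}$ terms that vanishes at $L_0$ has its extremum at $2^{2/3}L_0\simeq19$~fm. A sum of $L^{-3/4}$ and $L^{-3/2}$ terms would have it at $2^{4/3}L_0\simeq30$~fm. This two-term comparison is only a consistency check, and the derivation above does not rely on it.

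\section{Improved determination of the critical point}
\label{sec:CP}

The half-integer powers of $V$ in Sec.~\ref{sec:inter} do not appear in Eq.~\eqref{eq:pV}. This suggests determining $p_V$ at each volume first and extrapolating it afterward.

\subsection{Improved ratio}

According to Eq.~\eqref{eq:Re}, the difference of two real parts measures $\gamma$. It can therefore be used to cancel the $\gamma^2$ term in Eq.~\eqref{eq:Im}. We define
\begin{align}
\cR^{\rm imp}&=\cR_{21}\bigg[1+\Lambda\Big(\frac{\re\mu_2-\re\mu_1}{\im\mu_1}\Big)^2\bigg],
\label{eq:imp}\\
\Lambda&=\frac{X_1^2(G_2-G_1)}{(X_2Y_2-X_1Y_1)^2}.
\end{align}
The constant $\Lambda$ is universal, and it is finite by (P). Equations~\eqref{eq:Im} and~\eqref{eq:Re} give
\begin{align}
\frac{\cR^{\rm imp}}{r_{21}}=1+(v_2-v_1)u+O(u^2,u\delta^2,\delta^4).
\end{align}
The solution $\hat T(V)$ of $\cR^{\rm imp}=r_{21}$ thus has $u=O(\delta^4)$, that is, $\hat T=T_V+O(V^{-3/2})$. From Eq.~\eqref{eq:pV},
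\begin{align}
\frac{V_2\hat T(V_2)-V_1\hat T(V_1)}{V_2-V_1}=T_\CP+O(L^{-9/2}).
\end{align}
This improves on Eq.~\eqref{eq:cross} with the same two zeros at the same two volumes.

\subsection{Determination from $N$ zeros}

To reach higher orders, we approximate both scaling fields by polynomials in $\mu$ that vanish at a common point. At a given volume, we impose for $n=1,\ldots,N$
\begin{align}
\sum_{j=1}^{N-1}A_j\,d_n^{\,j}&=iX_n\bigg(\sum_{j=1}^{N-1}B_j\,d_n^{\,j}\bigg),
\label{eq:fit}
\end{align}
where $d_n=\mu_n(\hat T,V)-\hat\mu$ and the right-hand side contains the function $X_n(s)$. These are $2N$ real equations for the $2N$ real unknowns $\hat T$, $\hat\mu$, $A_j$, and $B_j$. The only model-dependent inputs are the zeros as functions of $T$.

We now show that, for large $V$, Eq.~\eqref{eq:fit} has a locally unique solution and that
\begin{align}
\hat p(V)\equiv(\hat T,\hat\mu)=p_V+O(V^{-\nu_N}).
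\label{eq:single}
\end{align}

First, we pass to scaled unknowns. Let $(u,\hat z)$ be the scaled coordinates of $\hat p$, and put $\tilde A_j=\delta^{3j}A_j$ and $\tilde B_j=\delta^{3j}B_j$. Dropping the remainder in Eq.~\eqref{eq:mun} for the moment, Eq.~\eqref{eq:fit} reads $E_n=0$ with
\begin{align}
E_n=\sum_j\tilde A_j(z_n-\hat z)^j-iX_n\Big(\sum_j\tilde B_j(z_n-\hat z)^j\Big).
\end{align}
These functions are analytic in $\delta$ and in the unknowns. At $\delta=0$ we have $z_n=iX_n(u)/\alpha$. The equations are then solved by $\tilde A_1=\alpha$, with all other unknowns equal to zero.

Second, we linearize at this point. The variation is $dE_n=q_1(iX_n)-iY_nq_2(iX_n)$, where
\begin{align}
q_1(h)&=-\alpha\,d\hat z+\sum_{j=1}^{N-1}d\tilde A_j\,(h/\alpha)^j,\notag\\
q_2(h)&=-du+\sum_{j=1}^{N-1}d\tilde B_j\,(h/\alpha)^j .
\end{align}
By (P), this linear map from $\mathbb R^{2N}$ to $\mathbb C^N$ has no kernel and is therefore invertible. The implicit function theorem gives a solution that is analytic in $\delta$ and unique in a fixed neighborhood.

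Third, we compare this solution with the trial point
\begin{align}
u=\hat z=0,\quad \tilde A_j=\delta^{3j-3}a_j,\quad \tilde B_j=\delta^{3j-2}b_j .
\end{align}
At the trial point, $E_n$ arises only from the terms $j\ge N$ of Eq.~\eqref{eq:hs}, so that $E_n=O(\delta^{3N-3})$. Because the Jacobian is invertible, the true solution has $u,\hat z=O(\delta^{3N-3})$.

Fourth, we use Eq.~\eqref{eq:parity}. The transformation
\begin{align}
\delta&\to-\delta,& \hat z&\to-\hat z,\notag\\
\tilde A_j&\to(-1)^{j+1}\tilde A_j,& \tilde B_j&\to(-1)^j\tilde B_j
\end{align}
at fixed $u$ maps $E_n$ to $-\overline{E_n}$. By uniqueness, $u$ is even in $\delta$, and its order can be rounded up to the even integer $2\lceil(3N-3)/2\rceil=4\nu_N-2$. It follows that
\begin{align}
\hat T-T_V&=O(\delta^2u)=O(\delta^{4\nu_N}),\notag\\
\hat\mu-\mu_V&=O(\delta^2u)+\delta^3\hat z=O(\delta^{4\nu_N}),
\end{align}
where we used $3N\ge4\nu_N$. Restoring the remainder in Eq.~\eqref{eq:mun} changes $E_n$ and its first derivatives by $O(V^{-K})$, and moves the solution by the same order. This proves Eq.~\eqref{eq:single}.

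The correct branch can be selected from the data. Take $\hat T$ from $\cR_{21}=r_{21}$, set $\hat\mu=\re\mu_1$ and $A_1=X_1/\im\mu_1$, and set the other coefficients to zero. In scaled variables this point lies within $O(\delta)$ of the solution, so Newton's iteration converges from it for large $V$.

Finally, let $V_i=c_iV$ for $i=1,\ldots,k$, with fixed distinct $c_i>0$. Polynomial extrapolation in $1/V$ uses the weights
\begin{align}
\ell_i=\prod_{j\ne i}\frac{c_i}{c_i-c_j},
\label{eq:weights}
\end{align}
which sum to one and cancel the terms $p_1,\ldots,p_{k-1}$ in Eq.~\eqref{eq:pV}. We arrive at
\begin{align}
\sum_{i=1}^k\ell_i\,\hat p(V_i)=p_\CP+O\big(V^{-\min(k,\nu_N)}\big),
\label{eq:result}
\end{align}
which is Eq.~\eqref{eq:main}. The lowest cases are collected in Table~\ref{tab}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Method & Zeros & Volumes & Error\\ \hline
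Intersection, exponent of Ref.~\cite{WKKD} & 2 & 2 & $L^{-9/4}$\\
Intersection, Eq.~\eqref{eq:cross} & 2 & 2 & $L^{-3}$\\
Eq.~\eqref{eq:result} & 2 & 1 & $L^{-3}$\\
Eq.~\eqref{eq:imp} or~\eqref{eq:result} & 2 & 2 & $L^{-9/2}$\\
Eq.~\eqref{eq:result} & 3 & 2 & $L^{-6}$\\
Eq.~\eqref{eq:result} & 4 & 3 & $L^{-9}$\\
Eq.~\eqref{eq:result} & $\lceil4k/3\rceil$ & $k$ & $L^{-3k}$
\end{tabular}
\end{ruledtabular}
\caption{Order of the error in $T_\CP$. For Eq.~\eqref{eq:result}, the same bound holds for $\mu_\CP$.}
\label{tab}
\end{table}

\subsection{Limit on the accuracy}
\label{sec:limit}

One may ask whether more zeros, or other observables, can improve on $V^{-k}$. They cannot. Fix any model satisfying (A1)--(A3), the ratios $c_i$, and a unit vector $\mathbf e$ in the $T$--$\mu$ plane. For a fixed small $\lambda>0$ and every large $V$, we construct in Appendix~\ref{app:lower} a second model $(\tilde S,\tilde\rho)$ such that
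\begin{align}
\tilde\cZ(p,V_i)&=\cZ(p,V_i),\qquad i=1,\ldots,k,
\label{eq:same}\\
\tilde p_\CP&=p_\CP-\lambda V^{-k}\mathbf e .
\label{eq:apart}
\end{align}
Equation~\eqref{eq:same} is exact for all $p$ in a fixed complex neighborhood of $p_\CP$.

The choice of the second model depends on the sizes at which the data are taken. Once chosen, it is a volume-independent model of the form~\eqref{eq:Z}. It satisfies (A1)--(A3) with uniform constants, and it is close to the first, with $\tilde S-S=O(V^{-k})$ and $\tilde\rho-\rho=O(\lambda)$.

The two models have the same LYZs and the same cumulants of all orders at the $k$ volumes. Any procedure based on the partition function near the CP at these volumes returns the same answer for both. It therefore misses one of the two CPs by at least $\lambda V^{-k}/2$.

On the other hand, the constant in Eq.~\eqref{eq:result} is uniform over these models. Near $\phi=0$, the function $\tilde S$ is just a translate of $S$ in $p$, and $\tilde\rho$ enters the estimates only through its analytic bounds and its lower bound. The optimal worst-case error with $k$ volumes is thus of order $V^{-k}$, and $\lceil4k/3\rceil$ zeros attain it. The lower bound concerns an unknown potential; additional knowledge of its functional form can evade it.

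\section{Edge singularity}
\label{sec:ES}

The same reduction applies to the LYES. Fix $T$ on the crossover side, $\theta(T,0)>0$, sufficiently close to $T_\CP$. In the coordinate $x$ of Appendix~\ref{app:form}, the action is a quartic polynomial $Q_0$. At $\mu=\mu_\ES(T)$, it has a double saddle point at $x_*=i\sqrt{\tau_0/3}$, and
\begin{align}
Q_0(x_*+y)-Q_0(x_*)=x_*y^3+y^4/4 .
\label{eq:fold}
\end{align}
Since $\eta_0=2\tau_0x_*/3$ there, $\arg\tau_0=O(\theta^{1/2})$. Hence $x_*$ is small and $\arg x_*$ is close to $\pi/2$.

Both terms in Eq.~\eqref{eq:fold} have positive real parts on the rays $y=re^{-i\pi/12}$ and $y=-re^{i\pi/12}$ with $r>0$. We move the contour onto these rays. The arcs that join them to the original end points lie where $\re x^4$ is bounded below by a positive constant. For $T$ close enough to $T_\CP$, these arcs and the tails in (A3) are exponentially smaller than $e^{-VQ_0(x_*)}$.

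For $\mu-\mu_\ES=O(V^{-2/3})$, only a small neighborhood of $x_*$ then contributes, and the rays enter two different valleys of the cubic term. We repeat Appendix~\ref{app:form} there, with the cubic normal form~\cite{CFU} and division by its quadratic derivative. Up to a nonvanishing factor, the result is
\begin{align}
\cZ\propto\mathrm{Ai}\big(V^{2/3}\zeta(\mu,\epsilon)\big)+O(V^{-K}),
\end{align}
where $\zeta$ is analytic and $\zeta(\mu_\ES,0)=0$. Its $\mu$ derivative is nonzero, because $\partial_\mu Q_0'(x_*)=x_*\partial_\mu\tau_0-\partial_\mu\eta_0$ is close to $-\alpha$. For the Airy behavior at the edge of the Curie-Weiss model, see Ref.~\cite{LHW}.

Let $M(\zeta,\epsilon)$ be the inverse of $\zeta(\mu,\epsilon)$, and let $\zeta_n$ be the zeros of $\mathrm{Ai}$. The LYZs counted from the edge are
\begin{align}
\mu_n=M(\zeta_nV^{-2/3},\epsilon)+O(V^{-K}).
\end{align}
The first zero alone therefore differs from the LYES at order $V^{-2/3}$. Polynomial extrapolation of $N$ zeros to $\zeta=0$ gives $M(0,\epsilon)+O(V^{-2N/3})$. Combining it with Eq.~\eqref{eq:weights}, we find
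\begin{align}
&\sum_{i=1}^k\ell_i\sum_{n=1}^N\mu_n(T,V_i)\prod_{m\ne n}\frac{\zeta_m}{\zeta_m-\zeta_n}\notag\\
&\qquad=\mu_\ES(T)+O\big(V^{-\min(k,2N/3)}\big),
\label{eq:ES}
\end{align}
where $m$ runs from $1$ to $N$. For example, three zeros at two volumes reduce the error from $L^{-2}$ to $L^{-6}$. This estimate holds at fixed $T$ and is not claimed to be uniform as $T\to T_\CP$.

\section{Conclusion}
\label{sec:concl}

We analyzed the LYZs in the finite-volume mean-field approach to all orders in the inverse size. The irrelevant operators only deform the two scaling fields. As a consequence, the LYZRs, the scaled LYZs, and the Binder cumulant have no $L^{-3/4}$ correction, and the intersection of the LYZRs converges as $L^{-3}$.

The real parts of the zeros allow one to do much better. Equation~\eqref{eq:result} locates the CP with an error $O(L^{-3k})$ from $k$ volumes, and this exponent cannot be improved when the potential is unknown. Equation~\eqref{eq:ES} gives the corresponding improvement for the LYES.

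These results are asymptotic and assume exact data. We have not examined the sizes at which the rates set in for the quark-meson model, or the propagation of statistical errors, which grow for higher zeros~\cite{WKK3}. The proofs also do not extend to the three-dimensional Ising universality class, where the leading even irrelevant operator is not redundant. The use of the real parts to cancel the mixing term, as in Eq.~\eqref{eq:imp}, is nevertheless a natural step to test there.

\appendix

\section{Reduction to the Pearcey form}
\label{app:form}

We use the normal-form theorem for the cusp~\cite{Levinson,AGV}. Under (A1), it provides a real-analytic substitution $\phi=\Phi(x,p)$ near $(0,p_\CP)$, with $\Phi(0,p_\CP)=0$ and $\Phi'>0$, such that
\begin{align}
S=Q_0\equiv\frac{x^4}{4}+\frac{\tau_0}{2}x^2-\eta_0x+g_0 .
\end{align}
The coefficients are real analytic in $p$, and $\tau_0=\eta_0=0$ at $p_\CP$. At this point,
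\begin{align}
\partial_p\eta_0=-\Phi'\partial_pS',\qquad
\partial_p\tau_0=\Phi'^2\partial_pS''+\Phi''\partial_pS'.
\end{align}
Thus (A2) gives the nondegeneracy used in the main text.

The measure is now $J\,dx$ with $J=\rho(\Phi,p)\Phi'$. The usual uniform expansion converts $J$ into terms containing derivatives of $P$~\cite{Ursell}. We instead absorb it by a further substitution, as in the transformation theory of exact WKB analysis~\cite{AKT}. Replace $x$ by $x+\xi$, with $\xi=\sum_{j=1}^K\epsilon^j\xi_j(x,p)$. The integrand becomes $e^{-VE}$ with
\begin{align}
E=Q_0(x+\xi)-\epsilon\ln\big[J(x+\xi)(1+\xi')\big].
\end{align}
The coefficient of $\epsilon^j$ in $E$ is $Q_0'\xi_j+R_j$, where $R_j$ involves only $\xi_1,\ldots,\xi_{j-1}$. Weierstrass division by the monic cubic $Q_0'$ gives uniquely
\begin{align}
R_j=-Q_0'\xi_j+\frac{\tau_j}{2}x^2-\eta_jx+g_j ,
\end{align}
with real-analytic quotient and coefficients. This defines all the functions recursively. On a fixed disk in $x$, we obtain $E=Q+O(\epsilon^{K+1})$ with $Q=x^4/4+\tau x^2/2-\eta x+g$.

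When $V^{1/2}\tau$ and $V^{3/4}\eta$ are bounded, $p\to p_\CP$ as $V\to\infty$. By (A3), we may restrict the integral to $|\phi|\le w$. Its path in $x$ can be deformed into a fixed real interval and two short end pieces, on which $\re(Q-g)$ is bounded below by a positive constant. These pieces are exponentially small, and so is the effect of extending the integral of $e^{-VQ}$ to the real line. On the interval, $e^{-VE}=e^{-VQ}[1+O(V^{-K})]$, while $\int|e^{-V(Q-g)}|dx=O(\delta)$. Rescaling $x$ by $\delta$ proves Eq.~\eqref{eq:form}.

To evaluate Eq.~\eqref{eq:gs} for $\rho=1$, we normalize $\phi$ so that at $p_\CP$, up to constants,
\begin{align}
S&=\phi^4/4+\lambda_5\phi^5+\lambda_6\phi^6+\cdots,\notag\\
\partial_\mu S&=-\alpha(\phi+\beta\phi^2+\cdots).
\end{align}
Then $\Phi=x-\lambda_5x^2+(\frac72\lambda_5^2-\lambda_6)x^3+\cdots$. Since $Q_0'=x^3$ at $p_\CP$, the coefficients $\eta_1$ and $\tau_1$ are read off from the Taylor series of $R_1=-\ln J$. They are $\eta_1=-2\lambda_5$ and $\tau_1=6\lambda_6-17\lambda_5^2$. Likewise, $\partial_\mu Q_0=-\alpha[x+(\beta-\lambda_5)x^2]+O(x^3)$ up to a constant. Using $\sigma=\tau_1-\gamma\eta_1$, we find
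\begin{align}
\gamma=2(\lambda_5-\beta),\qquad
\sigma=6\lambda_6-13\lambda_5^2-4\beta\lambda_5 .
\end{align}
The first relation agrees with Ref.~\cite{PS}.

\section{Zeros of the Pearcey integral}
\label{app:zeros}

Let $F(X,s)=P(s,iX)$, with primes now denoting $X$ derivatives. The integral representation gives $\partial_sF=F''/2$, and at $s=0$ it gives $F'''=XF$. We set $s=0$ below.

The adjoint equation $W'''=-XW$ has the entire solution
\begin{align}
W(X)=\frac1{2\pi i}\int_{\infty e^{-i\pi/4}}^{\infty e^{i\pi/4}}dt\,e^{t^4/4-Xt}.
\end{align}
This is the standard subdominant solution (see, e.g., Ref.~\cite{DT}). For large $|X|$ in closed subsectors of $|\arg X|<\pi$, it behaves as a nonzero constant times $X^{-1/3}e^{-3X^{4/3}/4}$, and $W'/W\sim-X^{1/3}$. In particular, $W$ and its derivatives decay to the right along every horizontal line.

We first establish a positivity property. Fix $X$ with $\re X\ge0$, and evaluate $W$ at $X+y$ for $y\ge0$. The function $H(y)=\re(W''\overline W)-|W'|^2/2$ satisfies
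\begin{align}
\frac{dH}{dy}=-(\re X+y)|W|^2 .
\end{align}
It vanishes at infinity, so $H>0$. Consequently
\begin{align}
\frac{d^2}{dy^2}|W|^2=2H+3|W'|^2>0 .
\end{align}
Since $d|W|^2/dy$ also vanishes at infinity, it is negative at $y=0$. Thus $W$ has no zero in the closed right half plane, and there
\begin{align}
Y(X)\equiv-\frac{W'(X)}{2W(X)}\quad\text{obeys}\quad\re Y(X)>0 .
\end{align}

Next, the differential equations show that $F''W-F'W'+FW''$ is constant. The constant is zero, because $F$ and its derivatives are bounded on the real axis. At a zero of $F$, we therefore have $F''W=F'W'$. If $F'$ vanished there too, so would $F''$, and the differential equation would give $F\equiv0$. Hence the zeros are simple.

Differentiating $F(X_n(s),s)=0$ once at $s=0$ now gives
\begin{align}
Y_n=-\frac{F''(X_n)}{2F'(X_n)}=Y(X_n).
\end{align}
At the zero, $\partial_sF'=F'''/2=0$ and $\partial_s^2F=F''''/4=X_nF'/4$. Differentiating twice thus gives $\partial_s^2X_n(0)=2Y_n^3-X_n/4$, as used in Sec.~\ref{sec:inter}.

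We finally prove (P) by a positivity argument of the Nevanlinna-Pick type. The function $f(h)=iY(-ih)$ is analytic for $\im h\ge0$. In this half plane, $\im f>0$ and $f=O(|h|^{1/3})$ at large $|h|$. Moreover, $f(iX_n)=iY_n$. For $q_1$ and $q_2$ as in (P), consider
\begin{align}
I=\int_{-\infty}^{\infty}dh\,\frac{[q_1(h)-f(h)q_2(h)]\,q_2(h)}{\prod_n(h^2+X_n^2)},
\end{align}
where the product runs over the $N$ chosen zeros. By hypothesis, all poles in the upper half plane cancel. The integrand is $O(|h|^{-5/3})$, so closing the contour gives $I=0$. But
\begin{align}
\im I=-\int_{-\infty}^{\infty}dh\,\frac{q_2(h)^2\,\im f(h)}{\prod_n(h^2+X_n^2)},
\end{align}
which forces $q_2=0$. Then $q_1$ has $N$ distinct roots and degree less than $N$, so $q_1=0$.

\section{Models with identical partition functions}
\label{app:lower}

We construct the model used in Sec.~\ref{sec:limit}. Choose $w$ so small that $S$ and $\rho$ are analytic around $[-w,w]$ and that $S(\phi,p_\CP)$ increases with $|\phi|$ on either side of zero. With $\phi_0=w/4$, we may also require $S(\phi_0,p_\CP)<S(\pm w/2,p_\CP)$ and $S'(\phi_0,p_\CP)>0$. Let $\chi$ be a smooth cutoff that equals $1$ for $|\phi|\le w/2$ and $0$ for $|\phi|\ge w$. We set $\tilde S=S+\Delta$ with
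\begin{align}
\Delta=\chi(\phi)\big[S(\phi,p+\lambda V^{-k}\mathbf e)-S(\phi,p)\big].
\end{align}
This gives Eq.~\eqref{eq:apart}. It remains to choose $\tilde\rho$.

Define $f_0,\ldots,f_{k-1}$ as functions of $(\phi,p)$ by the Vandermonde system
\begin{align}
\rho\,(e^{V_i\Delta}-1)=\sum_{j=0}^{k-1}f_jV_i^{-j},\qquad i=1,\ldots,k .
\end{align}
The left-hand side is $O(\lambda V^{1-k})$. Hence $f_j=O(\lambda V^{j+1-k})=O(\lambda)$, and
\begin{align}
\cZ(p,V_i)=\int d\phi\,\Big(\rho+\sum_jf_jV_i^{-j}\Big)e^{-V_i\tilde S}.
\end{align}
The powers of $V_i$ can be removed by integration by parts. With $(\mathcal Df)(\phi)=\tilde S'(\phi)\int_0^\phi f$, one has
\begin{align}
\frac1{V_i}\int_{-w}^wd\phi\,f\,e^{-V_i\tilde S}
&=\int_{-w}^wd\phi\,(\mathcal Df)\,e^{-V_i\tilde S}\notag\\
&\quad+\frac1{V_i}\bigg[e^{-V_i\tilde S}\int_0^\phi f\bigg]_{-w}^{w}.
\end{align}
The measure $\rho_1=\rho+\chi\sum_j\mathcal D^jf_j$, which does not depend on $i$, therefore reproduces all the $\cZ(p,V_i)$ up to terms coming from $w/2\le|\phi|\le w$. For $p$ in a small complex neighborhood of $p_\CP$, these terms are analytic and $O(e^{-V_i[\re\tilde S(\phi_0,p)+c]})$ with $c>0$.

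To cancel them exactly, take a smooth nonzero function $\psi\ge0$ supported in $[0,1]$, and put
\begin{align}
\tilde\rho=\rho_1+\sum_{j=1}^k\omega_j(p)\,\psi\big(V(\phi-\phi_0)-j\big).
\end{align}
The coefficient of $\omega_j$ in $\tilde\cZ(p,V_i)$ is
\begin{align}
\frac{e^{-V_i\tilde S(\phi_0,p)}}{V}\bigg[t_i^{\,j}\int_0^1dy\,\psi(y)\,t_i^{\,y}+O(V^{-1})\bigg],
\end{align}
with $t_i=e^{-c_i\tilde S'(\phi_0,p)}$. At $p_\CP$ the $t_i$ are positive and distinct. The matrix in brackets is then a Vandermonde matrix up to nonzero row factors and $O(V^{-1})$ terms. It has a bounded inverse for large $V$ and $p$ near $p_\CP$.

Equation~\eqref{eq:same} can thus be solved for the $\omega_j$. They are analytic in $p$, real for real $p$, and exponentially small in $V$. The resulting $\tilde\rho$ is analytic for $|\phi|<\phi_0$, equals $\rho$ for $|\phi|\ge w$, and differs from $\rho$ by $O(\lambda)$. It is positive when $\lambda$ is small. Since $\Delta=O(V^{-k})$, assumptions (A1)--(A3) hold for the new model with uniform constants.

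\end{document}
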